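\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}

\title[Hitchin--Kobayashi correspondence for filtrations and chains]
{A short proof of the Hitchin--Kobayashi correspondence
for holomorphic filtrations and chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

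\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul and Garc\'{\i}a-Prada showed that an equivariant
holomorphic filtration, or a holomorphic chain, on a compact K\"ahler
manifold carries a solution of its gauge equations exactly when it is
polystable. We give one short proof of both statements. It assumes neither
the Donaldson--Uhlenbeck--Yau theorem nor the regularity theorem for weakly
holomorphic subbundles. The main point is that the weak subbundle produced
by a diverging family of metrics becomes parallel along that same family.
Its curvature current is therefore closed, and the H\"ormander--Bombieri
theorem makes it a coherent sheaf.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{holomorphic chain} on a compact K\"ahler manifold $X$ is a sequence
\[
E_m\xrightarrow{\ \phi_m\ }E_{m-1}\longrightarrow\cdots
\xrightarrow{\ \phi_1\ }E_0
\]
of holomorphic vector bundles and morphisms. \'Alvarez-C\'onsul and
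Garc\'{\i}a-Prada \cite{AG1}, extending the theory of triples \cite{BG},
showed that chains describe the $\SL(2,\CC)$-equivariant bundles on
$X\times\PP^1$, and that these bundles come with natural filtrations.
Their main theorem is a \emph{Hitchin--Kobayashi correspondence}: the
$\tau$-Hermite--Einstein equation on a filtration, with or without
symmetry, and the $\tau$-vortex equations on a chain, can be solved if and
only if the object is polystable. The case $m=0$ is the theorem of
Donaldson, Uhlenbeck and Yau \cite{D1,D2,UY}.

In \cite{AG1} the result is proved for filtrations, made equivariant, and
transferred to chains by dimensional reduction. A direct proof for quiver
bundles, by Simpson's variational method \cite{Si}, is in \cite{AG3}, and a
very general one by the continuity method is in \cite{LT2}. For a single
bundle, Wang, Yang and Yau \cite{WYY} recently found a convenient new
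family of perturbed equations; see also \cite{CSZ,FXYY}. In these proofs
the failure of an estimate yields a subbundle of Sobolev class $W^{1,2}$,
and the regularity theorem of Uhlenbeck and Yau turns it into a coherent
sheaf. That theorem is the hardest part of \cite{UY}; see the account in
\cite{D4}. Popovici \cite{P} simplified its proof by studying the curvature
current of the subbundle. He works on almost every complex line, where the
current is closed for reasons of degree, and then needs Shiffman's theorem
on separately meromorphic functions \cite{Sh}. On algebraic surfaces,
Weinkove \cite{W} obtains the sheaf from the Yang--Mills flow as a
multiplier sheaf. The closedness of such currents for general weakly
holomorphic maps is studied by Caniato \cite{C}.

The observation of this paper is that, for the one subbundle that matters,
closedness is nearly free. Suppose that solutions $h_j$ of the perturbed
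equations diverge. They produce a weak subbundle $S$ with a lower bound on
its degree. Computing the same degree with the metrics $h_j$ themselves
gives a matching upper bound, so the second fundamental form of $S$ with
respect to $h_j$ tends to zero in $L^2$. The exterior derivative of the
curvature current of $S$ does not depend on the metric, and the Bianchi
identity now shows that it vanishes. Popovici's one-variable argument can
then be run in all variables at once, and it takes half a page.

The rest is also short. We test the equation against the resolvent
$c(c+u)^{-1}$ of the ratio $u$ of two metrics, in place of the powers of $u$
used in \cite{UY}. This gives an exact identity which treats the
holomorphic structure and the morphisms $\phi_i$ alike, and the filtration
is handled by Jensen's inequality. Thus one argument covers filtrations,
chains and symmetries. It involves no Donaldson functional, heat flow,
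Uhlenbeck compactness or slicing, and no structure theory of equivariant
sheaves. The classical facts that we quote are listed in
\S\ref{sub:notation}.

Several ingredients are borrowed. For a single bundle, the path
\eqref{eq:path} and the lower bound in \eqref{eq:apriori} are those of
\cite{WYY}. The device for starting the path is adapted from \cite{LT1}.
Taking the kernel of a normalised limit of metrics is the idea of
\cite{UY}, Proposition~\ref{prop:coherent} is modelled on \cite{P}, and the
gradient estimate is a rescaling argument of a familiar kind (cf.\
\cite{D3}). We have not found the closedness argument in the literature.
It uses the K\"ahler condition, and it does not reprove the regularity
theorem for arbitrary weak subbundles.

Section~\ref{sec:equations} recalls the equations and puts them in a common
form. Section~\ref{sec:weak} concerns weak subbundles. The correspondence
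is proved in Section~\ref{sec:HK}. In Section~\ref{sec:reduction} we deduce
the equivalence between the problems on $X$ and on $X\times\PP^1$.

\section{Gauge equations and stability}\label{sec:equations}

This section recalls the objects of \cite{AG1} and exhibits them as
instances of a single one.

\subsection{Notation and standard facts}\label{sub:notation}

We work on a compact connected K\"ahler manifold $(M,\omega)$ of dimension
$n$. We write $\int$ for the mean value over $M$ and $\|\cdot\|$ for the
corresponding $L^2$-norm. Pointwise computations use coordinates with
$\omega=\ii\sum dz_a\wedge d\bar z_a$ and $|dz_a|=1$ at the point, so that
$\Delta:=\ii\Lambda\partial\db=\sum\partial_a\db_a$ there. Endomorphisms
carry the Hilbert--Schmidt norm.

A hermitian metric $h$ on a holomorphic bundle $E$ has Chern connection
$\nabla_h=\partial_h+\db$ and curvature $F_h$. We put $R_h=\ii\Lambda F_h$
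and normalise degrees so that $\deg E=\int\tr R_h$. The $h$-orthogonal
projection onto a subspace $V$ is $\pi^h_V$. For two metrics $h,k$ we write
$h=ku$, or $u=k^{-1}h$, when $h(\cdot,\cdot)=k(u\,\cdot,\cdot)$. Then $u$ is
positive and selfadjoint for both.

Besides linear elliptic theory and the elementary properties of coherent
sheaves, Sobolev spaces and plurisubharmonic functions, we use three
classical facts.

\begin{itemize}
\item[(A)] \emph{Mean value inequality} \cite[Theorem 9.20]{GT}. If $w\ge0$
is smooth on $M$ and $\Delta w\ge-Cw$, then $\sup w\le C'\int w$, where $C'$
depends only on $C$ and $(M,\omega)$.
\item[(B)] \emph{Chern--Weil formula} \cite[Chapter V]{Ko},
\cite[Lemma 3.2]{Si}. A saturated coherent subsheaf $\cS\subset E$ is a
subbundle off an analytic set of codimension at least two. Its
$h$-orthogonal projection $\pi$, defined off that set, satisfies
$\deg\cS=\int\tr(\pi R_h)-\|\db\pi\|_h^2$.
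\item[(C)] \emph{H\"ormander--Bombieri theorem} \cite{B},
\cite[\S4.4]{H}. If $\psi\not\equiv-\infty$ is plurisubharmonic on a ball
in $\CC^n$, there is a holomorphic function $g\not\equiv0$ on the ball such
that $|g|^2e^{-\psi}$ is integrable.
\end{itemize}

For each notion of slope below, an object is \emph{stable} if every
subobject of positive and strictly smaller rank has strictly smaller slope.
It is \emph{polystable} if it is a direct sum of stable objects of equal
slope. Saturating a subobject does not lower its slope, so only saturated
subobjects matter.

\subsection{Holomorphic filtrations}

Let $0\subset\cF_0\subset\dots\subset\cF_m=\cF$ be a filtration by
holomorphic subbundles, and let $\tau_0<\dots<\tau_m$ be real numbers. The
\emph{$\tau$-Hermite--Einstein equation} for a metric $h$ on $\cF$ is
\begin{equation}\label{eq:HE}
R_h=\sum_{i=0}^m\tau_i\,(\pi^h_{\cF_i}-\pi^h_{\cF_{i-1}}),\qquad \cF_{-1}=0.
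\end{equation}
We assume the necessary condition $\deg\cF=\sum\tau_i\rk(\cF_i/\cF_{i-1})$.
Subobjects are coherent subsheaves $\cS\subset\cF$ with the induced
filtration. With $\alpha_i=\tau_{i+1}-\tau_i$ for $i<m$, their degree and
slope are
\begin{equation}\label{eq:slope}
\deg_\alpha\cS=\deg\cS+\sum_i\alpha_i\rk(\cS\cap\cF_i),\qquad
\mu_\alpha(\cS)=\frac{\deg_\alpha\cS}{\rk\cS}.
\end{equation}
(A step with $\alpha_i=0$ would enter neither formula, and is omitted.)

Let $K$ be a compact Lie group with complexification $G$. Suppose that $G$
acts holomorphically on $M$ and on the filtration, and that $K$ preserves
$\omega$. Allowing only $G$-invariant subsheaves and decompositions defines
\emph{$G$-invariant} stability and polystability. The case in \cite{AG1} is
$M=X\times\PP^1$, $K=\SU(2)$, $G=\SL(2,\CC)$.

\subsection{Holomorphic chains}

For a chain $(E_i,\phi_i)$ on $M$ and arbitrary real numbers $\tau_i$, the
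\emph{chain $\tau$-vortex equations} for metrics $h_i$ on $E_i$ are
\begin{equation}\label{eq:vortex}
R_{h_i}+\phi_{i+1}\phi_{i+1}^*-\phi_i^*\phi_i=\tau_i\qquad(0\le i\le m),
\end{equation}
where $\phi_0=\phi_{m+1}=0$. Other normalisations of the quadratic terms
amount to rescaling the $\phi_i$, which does not affect stability. We assume
the necessary condition $\sum\deg E_i=\sum\tau_i\rk E_i$. A subobject is a
family of coherent subsheaves $\cS_i\subset E_i$ with
$\phi_i(\cS_i)\subset\cS_{i-1}$. Its \emph{$\tau$-slope} is
$\sum(\deg\cS_i-\tau_i\rk\cS_i)/\sum\rk\cS_i$.

\subsection{A common form}

Let a compact Lie group $K$ act on $M$ by holomorphic isometries.

\begin{definition}
An \emph{augmented bundle} is a $K$-equivariant holomorphic bundle $E$,
with finitely many invariant holomorphic subbundles $\cF_i$, and a
holomorphic endomorphism $\phi$ on which $K$ acts through a character
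$K\to\mathrm U(1)$. A \emph{subobject} is a coherent subsheaf preserved by
$K$ and $\phi$. Given weights $\alpha_i>0$, its slope is defined by
\eqref{eq:slope}.
\end{definition}

The $\cF_i$ need not be nested. Put $r=\rk E$, $\lambda=\mu_\alpha(E)$,
$\pi^h_i=\pi^h_{\cF_i}$, and
\[
N(h)=[\phi,\phi^{*h}]+\sum\alpha_i\pi^h_i-\lambda,\qquad
\Phi(h)=R_h+N(h).
\]
The equation to be solved is $\Phi(h)=0$. The map $\Phi$ is
$K$-equivariant, $\tr N(h)$ does not depend on $h$, and
\begin{equation}\label{eq:trace}
\int\tr\Phi(h)=0\quad\text{for every metric }h.
\end{equation}

\section{Weakly holomorphic subbundles}\label{sec:weak}

Here we attach a curvature current to a weak subbundle, and show that the
subbundle is a coherent sheaf if this current is closed.

\subsection{The curvature current}

Let $Y\to M$ be the bundle of Grassmannians of $p$-planes in $E$. A
\emph{weakly holomorphic subbundle} of rank $p$ is a measurable section $S$
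of $Y$ whose projection $\pi=\pi^h_S$ lies in $W^{1,2}$ and satisfies
$(\db\pi)\pi=0$.

The map $V\mapsto\pi_V^h$ embeds $Y$ in $\operatorname{End}E$, so the first
condition says that $S:M\to Y$ is a $W^{1,2}$ map. In a holomorphic
trivialisation its derivative is
$(d\pi)\pi=(1-\pi)(d\pi)\pi$, with values in $\operatorname{Hom}(S,E/S)$.
So the second condition says that $dS$ is complex linear almost everywhere.
In particular, the definition does not depend on $h$.

Let $\Omega_h$ be $\ii$ times the curvature, for the metric induced by $h$,
of the determinant of the tautological subbundle on $Y$. The
\emph{curvature current} of $S$ is the pointwise pull-back
$\Theta_h=S^*\Omega_h$. It is a $(1,1)$-form with $L^1$ coefficients.

\begin{lemma}\label{lem:current}
Let $S$ be weakly holomorphic. Over any open subset of $M$:
\begin{itemize}
\item[(i)] $\partial\db(f\circ S)=S^*\partial\db f$ as currents, for every
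smooth function $f$ on $Y$;
\item[(ii)] for two metrics $h,k$, we have $\Theta_h-\Theta_k=\ii\partial\db w$
with $w$ locally bounded;
\item[(iii)] $\Theta_h=\ii\tr(\pi F_h)-\ii\tr(\partial_h\pi\wedge\db\pi)$,
where $\pi=\pi_S^h$.
\end{itemize}
\end{lemma}

\begin{proof}
For $W^{1,2}$ functions $a,b$ one has $d(a\,db)=da\wedge db$, by
mollification. Over a small ball in $M$, a smooth $1$-form $\theta$ on $Y$ is
a finite sum of forms $f_1\,df_2$. Hence $dS^*\theta=S^*d\theta$. Take
$\theta=\db f$, and note that $S^*\db f=\db(f\circ S)$ because $dS$ is
complex linear. This proves (i). Part (ii) follows, since
$\Omega_h-\Omega_k=\ii\partial\db f$ for a smooth function $f$ on $Y$.

For a holomorphic subbundle, (iii) is the trace of the Gauss--Codazzi
equation. Both sides depend only on the $1$-jet of $S$, and a complex linear
$1$-jet is the jet of a local holomorphic section of $Y$. So (iii) holds
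almost everywhere.
\end{proof}

By (ii), the current $d\Theta_h$ is independent of $h$, and so is the number
\begin{equation}\label{eq:weakdeg}
\deg S:=\int\Lambda\Theta_h=\int\tr(\pi_S^hR_h)-\|\db\pi^h_S\|_h^2 .
\end{equation}
If $E$ is augmented, we put
$\deg_\alpha S=\deg S+\sum\alpha_i\int\dim(S\cap\cF_i)$.

\subsection{Closed curvature implies coherence}

\begin{proposition}\label{prop:coherent}
Let $S$ be weakly holomorphic of rank $p$, with $d\Theta_h=0$. Let $\cS$ be
the sheaf of holomorphic sections of $E$ which lie in $S$ almost everywhere.
Then $\cS$ is coherent and saturated, $\rk\cS=p$, and
$\deg_\alpha\cS=\deg_\alpha S$.
\end{proposition}

\begin{proof}
Trivialise $E$ near the closure of a small coordinate ball $B$, and let
$\zeta=(\zeta_J)$ be Pl\"ucker coordinates on the Grassmannian. The curvature
current for the flat metric is $-S^*(\ii\partial\db\log|\zeta|^2)$. It is
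semi-negative, and closed by Lemma~\ref{lem:current}(ii). Hence there is a
plurisubharmonic function $\rho\le0$ on $B$ with
\[
\ii\partial\db\rho=S^*(\ii\partial\db\log|\zeta|^2).
\]
Choose $I$ such that $a=|\zeta_I|^2/|\zeta|^2$ satisfies $a\circ S>0$ on a
subset of $B$ of positive measure. For $\varepsilon>0$,
Lemma~\ref{lem:current}(i) gives
\[
\ii\partial\db\bigl(\rho+\log(a\circ S+\varepsilon)\bigr)
=S^*\bigl(\ii\partial\db\log(|\zeta_I|^2+\varepsilon|\zeta|^2)\bigr)\ge0 .
\]
As $\varepsilon\downarrow0$, the plurisubharmonic representatives of these
functions decrease to a plurisubharmonic function $\psi\not\equiv-\infty$,
equal almost everywhere to $\rho+\log(a\circ S)$. Thus
$a\circ S\ge e^\psi>0$ almost everywhere. Applying (C) to $6\psi$, we obtain
a holomorphic function $g\not\equiv0$ with $g\,(a\circ S)^{-3}\in L^2(B)$.

Let $f_J=\zeta_J/\zeta_I$, so that $|f_J|\le1/a$. The function
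\[
f_{J,\varepsilon}=\frac{\zeta_J\bar\zeta_I}{|\zeta_I|^2+\varepsilon|\zeta|^2}
=f_J\,\frac{a}{a+\varepsilon}
\]
is smooth on the whole Grassmannian. Where $a>0$ it satisfies
\[
|\db f_{J,\varepsilon}|=\frac{\varepsilon\,|f_J|\,|\db a|}{(a+\varepsilon)^2}
\le C\varepsilon a^{-3}.
\]
By dominated convergence, $g\cdot(f_{J,\varepsilon}\circ S)$ tends to
$\sigma_J:=g\cdot(f_J\circ S)$ in $L^1(B)$. Its $\db$-derivative is bounded
by $C\varepsilon|g|(a\circ S)^{-3}|dS|$, which tends to $0$ in $L^1(B)$
because $dS\in L^2$. Therefore $\sigma_J$ is holomorphic.

We have found a holomorphic section $\sigma=(\sigma_J)$ of $\bigwedge^pE$
over $B$ which spans $\bigwedge^pS$ almost everywhere. So $\cS|_B$ is the
kernel of $\sigma\wedge:E\to\bigwedge^{p+1}E$, and it is coherent and
saturated. Off a proper analytic subset, the kernel sheaf of a bundle
morphism is the subbundle of pointwise kernels. Apply this to $\sigma\wedge$
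and to its restriction to $\cF_i$. We find that, almost everywhere, $\cS$
has fibre $S$ and $\rk(\cS\cap\cF_i)=\dim(S\cap\cF_i)$. The degrees agree by
(B) and \eqref{eq:weakdeg}.
\end{proof}

\section{Hitchin--Kobayashi correspondence}\label{sec:HK}

The goal of this section is the following theorem, whose corollary is the
correspondence of \cite{AG1}.

\begin{theorem}\label{thm:main}
An augmented bundle has a $K$-invariant metric $h$ with $\Phi(h)=0$ if and
only if it is polystable.
\end{theorem}

\begin{corollary}[\'Alvarez-C\'onsul and Garc\'{\i}a-Prada]\label{cor:AG}
On a compact K\"ahler manifold, with parameters as in
Section~\ref{sec:equations}:
\begin{itemize}
\item[(i)] a holomorphic filtration has a solution of \eqref{eq:HE} if and
only if it is polystable;
\item[(ii)] a $G$-equivariant holomorphic filtration has a $K$-invariant
solution of \eqref{eq:HE} if and only if it is $G$-invariantly polystable;
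\item[(iii)] a holomorphic chain has a solution of \eqref{eq:vortex} if and
only if it is $\tau$-polystable.
\end{itemize}
\end{corollary}

\begin{proof}
For a filtration, take $E=\cF$, $\phi=0$ and the subbundles $\cF_i$ with
$i<m$. Then $\lambda=\tau_m$, and \eqref{eq:HE} reads $\Phi(h)=0$. With $K$
trivial this gives (i).

For (ii) it remains to see that a saturated $K$-invariant subsheaf $\cS$, of
rank $p$ say, is $G$-invariant. Let $\sigma:\det\cS\to\bigwedge^pE$ be the
induced morphism. The set $Z=\{e\in E:\sigma\wedge e=0\}$ is analytic and
$K$-invariant, and $\cS$ is the sheaf of sections with values in $Z$. The
set $\{g\in G:gZ\subset Z\}$ is analytic and contains $K$, so it is all of
$G$.

For (iii), take $E=\bigoplus E_i$, $\phi=\sum\phi_i$ and $\cF_i=E_i$. Put
$\alpha_i=\lambda-\tau_i$, where $\lambda>\max\tau_i$ is arbitrary. Let
$K=\mathrm U(1)$ act trivially on $M$ and with weight $i$ on $E_i$. Invariant
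metrics are orthogonal sums $\bigoplus h_i$, and subobjects are subchains.
Their slope $\mu_\alpha$ is the $\tau$-slope plus $\lambda$. Thus
$\mu_\alpha(E)=\lambda$, and $\Phi(h)=0$ is \eqref{eq:vortex}.
\end{proof}

\subsection{Preliminaries}

Fix an augmented bundle $E$. For an endomorphism $A$ and a metric $h$, write
\[
DA=(\db A,[\phi,A]),\qquad \Psi(h)=R_h+[\phi,\phi^{*h}].
\]

Let $S$ be either a saturated subobject or a $\phi$-invariant weakly
holomorphic subbundle. Let $p$ be its rank and $\pi=\pi_S^h$. Since
$\phi\pi=\pi\phi\pi$, we have almost everywhere
\begin{equation}\label{eq:higgs}
\tr(\pi[\phi,\phi^{*h}])=|\pi\phi|_h^2-|\phi\pi|_h^2=|[\phi,\pi]|_h^2 .
\end{equation}
Expanding the square shows also that
$|\pi\pi_i^h-\pi^h_{S\cap\cF_i}|_h^2=\tr(\pi\pi_i^h)-\dim(S\cap\cF_i)$. So (B),
or \eqref{eq:weakdeg}, becomes
\begin{equation}\label{eq:CW}
\deg_\alpha S-\lambda p=\int\tr(\pi\Phi(h))-\|D\pi\|_h^2
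-\sum\alpha_i\|\pi\pi_i^h-\pi^h_{S\cap\cF_i}\|_h^2 .
\end{equation}

The next lemma compares two metrics $h$ and $k$. In it, norms are taken with
respect to $k$, and $A_{[i]}=\pi_i^kA|_{\cF_i}$ is the compression of $A$ to
$\cF_i$.

\begin{lemma}\label{lem:compare}
Let $u=k^{-1}h$ and $P=c(c+u)^{-1}$, where $c>0$ is a constant. Then
\begin{itemize}
\item[(a)] $\tr\bigl(u(N(h)-N(k))\bigr)\ge0$;
\item[(b)] $\tr(P\pi_i^h)\le\tr\bigl(c(c+u_{[i]})^{-1}\bigr)$;
\item[(c)] $\Delta\tr u\ge|u^{-1/2}\partial_ku|^2
+\tr\bigl(u(\Phi(k)-\Phi(h))\bigr)$;
\item[(d)] $\|P^{-1/2}(DP)(1-P)^{-1/2}\|^2
=\int\tr\bigl(P(\Psi(k)-\Psi(h))\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The subbundles.} At a point, take a $k$-orthonormal basis $e_a$ of
$\cF_i$ which diagonalises $u_{[i]}$, with eigenvalues $\mu_a=k(ue_a,e_a)$.
This basis is $h$-orthogonal, so
$\tr(A\pi_i^h)=\sum_a k(uAe_a,e_a)/\mu_a$ for every $A$. For $A=u$, Jensen's
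inequality for $x^2$ gives $\tr(u\pi_i^h)\ge\sum\mu_a=\tr(u\pi_i^k)$. For
$A=P$, Jensen's inequality for the concave function $cx/(c+x)$ gives (b).

\emph{The endomorphism.} Take a $k$-orthonormal basis of $E$ in which
$u=\operatorname{diag}(u_a)$ and $P=\operatorname{diag}(p_a)$. Since
$\phi^{*h}=u^{-1}\phi^{*k}u$, every $A=\operatorname{diag}(A_a)$ satisfies
\[
\tr\bigl(A([\phi,\phi^{*h}]-[\phi,\phi^{*k}])\bigr)
=\sum_{a,b}(A_a-A_b)\Bigl(\frac{u_a}{u_b}-1\Bigr)|\phi_{ab}|^2 .
\]
For $A=u$ each term is non-negative, which completes (a). For $A=P$ we use
\[
1-\frac{u_a}{u_b}=\frac{p_a-p_b}{p_a(1-p_b)}
\]
and find that the sum is $-|P^{-1/2}[\phi,P](1-P)^{-1/2}|^2$. This is the
$\phi$-part of (d).

\emph{The curvature.} We have $F_h-F_k=\db\theta$, where
$\theta=u^{-1}\partial_ku=\sum\theta_adz_a$. By the Leibniz rule,
\[
\tr\bigl(A(R_k-R_h)\bigr)=-\ii\Lambda\db\tr(A\theta)
-\sum_a\tr\bigl((\db_aA)\theta_a\bigr).
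\]
For $A=u$ the right side is $\Delta\tr u-|u^{-1/2}\partial_ku|^2$. Together
with (a), this gives (c). For $A=P$ the first term has integral zero. Since
$\theta=-(1-P)^{-1}(\partial_kP)P^{-1}$, the second term, with its sign, is
$|P^{-1/2}(\db P)(1-P)^{-1/2}|^2$. This completes (d).
\end{proof}

\subsection{Existence of a solution implies polystability}

Let $h$ be an invariant solution, and suppose that $E$ is not stable. Take a
saturated subobject of rank $0<p<r$ and slope at least $\lambda$. By
\eqref{eq:CW}, its projection satisfies $D\pi=0$, and each $\pi\pi_i^h$ is
selfadjoint. By Hartogs' theorem $\pi$ extends holomorphically to $M$. The
extension is an invariant orthogonal projection which commutes with $\phi$
and with every $\pi_i^h$. So $E$ is an orthogonal sum of two augmented
bundles. On each of them $h$ solves the equation with the same $\lambda$,
and integrating the trace shows that each has slope $\lambda$. By induction
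on the rank, $E$ is polystable.

\subsection{The perturbed equation}

Choose an invariant metric $h_0$ by averaging. Choose $T>0$ so large that
$1+\Phi(h_0)/T$ is positive, and from now on let $k=h_0(1+\Phi(h_0)/T)$. For
$0<t\le T$ we look for a smooth invariant metric $h=ku$ with
\begin{equation}\label{eq:path}
\Phi(h)=t\,(u^{-1}-1).
\end{equation}
By the choice of $k$, the metric $h_0$ is a solution for $t=T$. Unmarked
norms refer to $k$, and $C$ denotes constants independent of $t$ and of the
solution.

\begin{lemma}
Every solution of \eqref{eq:path} satisfies
\begin{equation}\label{eq:apriori}
\int\tr u^{-1}=r,\qquad u^{-1}\le C,\qquad
\sup\tr u+\|\nabla_ku\|\le C\int\tr u .
\end{equation}
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq:trace}. We have $\Phi(h)\ge-T$, so
Lemma~\ref{lem:compare}(c), with $h$ and $k$ interchanged, gives
$\Delta\tr u^{-1}\ge-C\tr u^{-1}$. By (A), $u^{-1}\le C$. Hence $\Phi(h)$ is
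bounded, and Lemma~\ref{lem:compare}(c) gives
\[
\Delta\tr u\ge|u^{-1/2}\partial_ku|^2-C\tr u .
\]
Now (A) bounds $\sup\tr u$, and integration gives
$\|u^{-1/2}\partial_ku\|^2\le C\int\tr u$. Finally,
$|\nabla_ku|^2=2|\partial_ku|^2\le2(\tr u)|u^{-1/2}\partial_ku|^2$.
\end{proof}

\subsection{Stability implies the main estimate}

\begin{proposition}\label{prop:C0}
If $E$ is stable, every solution of \eqref{eq:path} satisfies
$C^{-1}\le u\le C$.
\end{proposition}

\begin{proof}
By \eqref{eq:apriori} it is enough to bound $\int\tr u$. Suppose that there
are solutions $h_j=ku_j$, with parameters $t_j\to t\in[0,T]$, such that
$m_j=\int\tr u_j\to\infty$. We construct a destabilising subobject.

\smallskip
\emph{Step 1: a limiting projection.} By \eqref{eq:apriori}, $v_j=u_j/m_j$ is
bounded in $L^\infty$ and in $W^{1,2}$. Passing to a subsequence,
$v_j\to v$ almost everywhere, where $v\ge0$ is invariant and
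$\int\tr v=1$. Put $S=\ker v$ and $\pi=\pi^k_S$. Since $v\ne0$, we do not
have $\pi=1$ almost everywhere. Nor is $\pi=0$ almost everywhere: otherwise
$u_j^{-1}\to0$ almost everywhere and boundedly, contrary to
$\int\tr u_j^{-1}=r$.

Let first $j\to\infty$ and then $\delta\downarrow0$. By dominated
convergence, we have in $L^2$
\[
\delta(\delta+v_j)^{-1}\to\pi,\qquad
\tr\bigl(\delta(\delta+(v_j)_{[i]})^{-1}\bigr)\to\dim\ker v_{[i]}
=\dim(S\cap\cF_i),
\]
where the last equality holds because $v\ge0$. If $\delta_j\to0$ slowly
enough, the same limits hold with $\delta=\delta_j$, and
$c_j=\delta_jm_j\to\infty$. Set $P_j=c_j(c_j+u_j)^{-1}$. Then $P_j\to\pi$ in
$L^2$, and we may assume that this holds almost everywhere too. By
Lemma~\ref{lem:compare}(b),
\begin{equation}\label{eq:lim1}
\limsup\int\tr(P_j\pi_i^{h_j})\le\int\dim(S\cap\cF_i).
\end{equation}
Moreover $0\le(1-P_j)u_j^{-1}=(c_j+u_j)^{-1}\le1/c_j$. So \eqref{eq:trace}
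and \eqref{eq:path} give
\begin{equation}\label{eq:lim2}
\int\tr(P_j\Phi(h_j))=t_j\int\tr\bigl((1-P_j)(1-u_j^{-1})\bigr)
\longrightarrow t\int\tr(1-\pi).
\end{equation}

\smallskip
\emph{Step 2: $S$ is weakly holomorphic, of large degree.} Put
$B_j=(DP_j)(1-P_j)^{-1/2}$. Apply Lemma~\ref{lem:compare}(d), using
$P_j^{-1/2}\ge1$ and $\Psi(h_j)=\Phi(h_j)-\sum\alpha_i\pi_i^{h_j}+\lambda$.
By \eqref{eq:lim1} and \eqref{eq:lim2},
\begin{multline}\label{eq:B}
\limsup\|B_j\|^2\le\int\tr(\pi\Psi(k))+\sum\alpha_i\int\dim(S\cap\cF_i)\\
-\lambda\int\tr\pi-t\int\tr(1-\pi).
\end{multline}
So a subsequence of $B_j$ has a weak limit $B_\infty$ in $L^2$. Passing to
the limit in $DP_j=B_j(1-P_j)^{1/2}$, we get $D\pi=B_\infty(1-\pi)$ as
distributions. Since $\pi$ is selfadjoint, it follows that
\[
\pi\in W^{1,2},\qquad (D\pi)\pi=0,\qquad \|D\pi\|^2\le\limsup\|B_j\|^2 .
\]
The integer-valued $W^{1,2}$ function $\tr\pi$ is a constant $p$, and
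$0<p<r$ by Step~1. The two components of $(D\pi)\pi=0$ say that $S$ is
weakly holomorphic and $\phi$-invariant. In view of \eqref{eq:weakdeg} and
\eqref{eq:higgs}, inequality \eqref{eq:B} now gives
\begin{equation}\label{eq:destab}
\deg_\alpha S-\lambda p\ge t\,(r-p)\ge0 .
\end{equation}

\smallskip
\emph{Step 3: the curvature current of $S$ is closed.} We compute the same
degree with the metric $h_j$. Let $\Pi_j=\pi_S^{h_j}$. Since
$\Phi(h_j)\ge-t_j$, equation \eqref{eq:trace} gives
\[
\int\tr(\Pi_j\Phi(h_j))=-\int\tr\bigl((1-\Pi_j)\Phi(h_j)\bigr)\le t_j(r-p).
\]
Comparing \eqref{eq:CW} with \eqref{eq:destab}, we obtain
\begin{equation}\label{eq:split}
\tfrac12\|\nabla_{h_j}\Pi_j\|^2_{h_j}=\|\db\Pi_j\|^2_{h_j}
\le(t_j-t)(r-p)\longrightarrow0 .
\end{equation}

Next we check that $\|F_{h_j}\|_{h_j}$ is bounded. By \eqref{eq:path} and
\eqref{eq:apriori}, $\|\Phi(h_j)\|_{h_j}$ is bounded, hence so is
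$\|\Psi(h_j)\|_{h_j}$. For any metric $h$, the Bochner formula for the
holomorphic section $\phi$ reads
$\int\tr(R_h[\phi,\phi^{*h}])=\|\partial_h\phi\|_h^2\ge0$. Therefore
$\|R_h\|_h\le\|\Psi(h)\|_h$. Finally, $\|F_h\|_h^2-\|R_h\|_h^2$ does not
depend on $h$. It is zero if $n=1$, and otherwise a fixed multiple of the
integral of the characteristic form $\tr(F_h\wedge F_h)\wedge\omega^{n-2}$.

By Lemma~\ref{lem:current} and the Bianchi identity, we have for every $j$
\[
d\Theta_k=d\Theta_{h_j}
=\ii\tr(\nabla_{h_j}\Pi_j\wedge F_{h_j})
-\ii\,d\tr(\partial_{h_j}\Pi_j\wedge\db\Pi_j).
\]
Both traces are scalar forms, and they tend to zero in $L^1$ by
\eqref{eq:split} and the Cauchy--Schwarz inequality. Hence $d\Theta_k=0$.

\smallskip
Proposition~\ref{prop:coherent} now provides a coherent subsheaf $\cS$ of
rank $p$. It is preserved by $K$ and $\phi$, because $S$ is. By
\eqref{eq:destab}, $\mu_\alpha(\cS)\ge\lambda$, which contradicts stability.
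\end{proof}

\subsection{Polystability implies existence of a solution}

It remains to run the continuity method.

\begin{lemma}\label{lem:open}
The set of $t\in(0,T]$ for which \eqref{eq:path} has a solution is open.
\end{lemma}

\begin{proof}
Let $h=ku$ be a solution. Write nearby metrics as $h(1+\eta)$, with $\eta$
selfadjoint for $h$. The equation is the vanishing of the $h$-selfadjoint
endomorphism
\[
(1+\eta)\bigl(\Phi(h(1+\eta))+t-t(1+\eta)^{-1}u^{-1}\bigr).
\]
Its derivative at $\eta=0$ is
$L\eta=\ii\Lambda\db\partial_h\eta+N'(\eta)+t\eta u^{-1}$, where $N'$ is the
derivative of $N$. Apply Lemma~\ref{lem:compare}(a) to the metrics
$h(1+s\eta)$ and $h$. Since $\tr N$ is constant, dividing by $s^2$ and
letting $s\to0$ gives $\tr(\eta N'(\eta))\ge0$. Thus
\[
\int\tr(\eta L\eta)\ge\|\partial_h\eta\|_h^2+t\int\tr(\eta^2u^{-1})>0
\quad\text{for }\eta\ne0 .
\]
The operator $L$ has the symbol of a Laplacian, so it has index zero and is
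an isomorphism $C^{2,\gamma}\to C^{0,\gamma}$ for $0<\gamma<1$. Being
equivariant, it is also an isomorphism on invariant sections. The implicit
function theorem and elliptic regularity finish the proof.
\end{proof}

\begin{lemma}\label{lem:closed}
A sequence of solutions $h_j=ku_j$ of \eqref{eq:path}, with parameters
$t_j\in(0,T]$ and $C^{-1}\le u_j\le C$, has a subsequence converging
smoothly to a metric.
\end{lemma}

\begin{proof}
In holomorphic coordinates and a holomorphic frame, the matrix $H$ of a
solution satisfies
\[
\sum g^{a\bar b}\bigl(\partial_a\db_bH-(\db_bH)H^{-1}\partial_aH\bigr)
=Q(z,H,t),
\]
where $(g^{a\bar b})$ is the inverse of the K\"ahler metric and $Q$ is smooth,
also at $t=0$. By the $L^q$ and Schauder estimates, it suffices to bound
$\ell_j=\max|\nabla_ku_j|$.

Suppose that $\ell_j\to\infty$, the maximum being attained at points
$x_j\to x$. Choose coordinates with $g^{a\bar b}(x)=\delta_{ab}$. The maps
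$z\mapsto H_j(x_j+z/\ell_j)$ have uniformly bounded gradient on balls
exhausting $\CC^n$. By the equation, they are locally bounded in $W^{2,q}$
for all $q<\infty$. So a subsequence converges in $C^1_{\rm loc}$ to a map
$H$ on $\CC^n$, smooth by elliptic regularity, with
\[
C^{-1}\le H\le C,\qquad dH(0)\ne0,\qquad
\Delta H=\sum(\partial_aH)^*H^{-1}\partial_aH\ge0 .
\]
The last equation gives $\Delta\log\det H=0$, so $\det H$ is constant by
Liouville's theorem. Since $\Delta H\ge0$, the mean of $H$ over a ball
increases with the radius, to a limit $A$. This limit is independent of the
centre because $H$ is bounded. Hence $H\le A$ everywhere. The means of
$\tr(A-H)\ge0$ tend to zero, so $A$ is a limit of values of $H$, and
$\det A=\det H$. Together with $0<H\le A$ this forces $H\equiv A$,
contradicting $dH(0)\ne0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $E$ be stable. The set of $t\in(0,T]$ for which \eqref{eq:path} has a
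solution contains $T$ and is open by Lemma~\ref{lem:open}. It is closed by
Proposition~\ref{prop:C0} and Lemma~\ref{lem:closed}, so it is all of
$(0,T]$. By the same two results, a sequence of solutions with $t\to0$
converges smoothly to an invariant metric with $\Phi(h)=0$. If $E$ is
polystable, take the orthogonal sum of solutions on its stable summands.
\end{proof}

\begin{remark}
The solution is unique up to automorphisms of the augmented bundle. Indeed,
let $h'$ and $h=h'u$ be two invariant solutions. Integrating
Lemma~\ref{lem:compare}(c) for this pair shows that $u$ is parallel, and its
proof then shows that equality holds in (a). By the proof of (a), $u$
commutes with $\phi$ and preserves each $\cF_i$. So $u^{1/2}$ is an
automorphism which pulls $h'$ back to $h$.
\end{remark}

\section{Dimensional reduction}\label{sec:reduction}

Dimensional reduction played no part in the proof. We close by recalling the
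curvature computation behind it \cite{AG1,BG}, which now yields the
equivalence of the two polystability conditions as well.

Give $X\times\PP^1$ a product K\"ahler metric invariant under $\SU(2)$. Let
$\mathcal L=T\PP^1=\mathcal O(2)$ have its invariant metric $h_{\mathcal L}$,
and let $\kappa$ be the constant $R_{h_{\mathcal L}}$. A multiple of the
K\"ahler form of $\PP^1$ is an invariant, parallel $(0,1)$-form $\xi$ of unit
length with values in $\mathcal L^{-1}$. The equivariant filtration associated
with a chain $(E_i,\phi_i)$ on $X$ is
\[
\cF_i=\bigoplus_{j\le i}E_j\boxtimes\mathcal L^{j},\qquad
\db_\cF=\db+\beta,\qquad \beta=\sum\phi_i\otimes\xi .
\]
The operator $\db_\cF$ is integrable because $\db\beta=0$ and
$\beta\wedge\beta=0$. The action of $\SL(2,\CC)$ is the complexification of
the natural action of $\SU(2)$.

The circle fixing a point of $\PP^1$ acts on the summands with distinct
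weights. So the invariant metrics on $\cF=\cF_m$ are the sums
$h=\bigoplus h_i\boxtimes h_{\mathcal L}^{\,i}$. If $\nabla$ is the direct sum
of the Chern connections, then
\[
F_h=F_\nabla+d_\nabla(\beta-\beta^*)-\beta\wedge\beta^*-\beta^*\wedge\beta .
\]
The second term has one leg along $X$ and one along $\PP^1$, so $\Lambda$
annihilates it. Therefore
\[
R_h=\bigoplus_{i=0}^m\bigl(R_{h_i}+i\kappa+\phi_{i+1}\phi_{i+1}^*
-\phi_i^*\phi_i\bigr).
\]

\begin{corollary}
Let $\tau_0<\dots<\tau_m$ satisfy $\deg\cF=\sum\tau_i\rk E_i$, and put
$\tau_i'=\tau_i-i\kappa$. The following are equivalent:
\begin{itemize}
\item[(i)] the filtration is $\SL(2,\CC)$-invariantly polystable;
\item[(ii)] it has an $\SU(2)$-invariant $\tau$-Hermite--Einstein metric;
\item[(iii)] the chain has a solution of the $\tau'$-vortex equations;
\item[(iv)] the chain is $\tau'$-polystable.
\end{itemize}
\end{corollary}

\begin{proof}
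The formula for $R_h$ shows that $\sum\deg E_i=\sum\tau_i'\rk E_i$ and that
(ii) is equivalent to (iii). The other two equivalences are
Corollary~\ref{cor:AG}.
\end{proof}

\end{document}
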